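# A short proof that mixing actions of finite rank, or of positive local rank, are tensor simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhikov proved that a mixing automorphism of finite rank, and more generally a mixing $\mathbb Z^d$-action with his D-property, is tensor simple: its pairwise independent self-joinings are product measures. Such an action is therefore mixing of all orders. We give a short self-contained proof by a counting argument. It uses a single sequence of towers, of any positive limiting measure, so the D-property and the threshold $2^{-d}$ for the local rank are not needed.

## 1. The theorem and its background

Let $T$ be a measure-preserving action of $\mathbb Z^d$ on a nonatomic standard probability space $(X,\mu)$. It is *mixing* if $\mu(A\cap T^kA')\to\mu(A)\mu(A')$ as $k\to\infty$, for all measurable $A,A'$.

A *joining* of several actions is a measure on the product of their spaces that has the given marginals and is invariant under the diagonal action. The action $T$ is *tensor simple*, or PID in the terminology of [JR], if for every $n\ge3$ the only joining of $n$ copies of $T$ with pairwise independent coordinates is $\mu^{\otimes n}$.

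The action has *positive local rank* if there are sets $B_j\subset X$ and boxes $Q_j=\mathbb Z^d\cap\prod_{l=1}^d[0,H_{j,l})$, with integer sides $H_{j,l}\to\infty$, such that:

- the *levels* $T^nB_j$, $n\in Q_j$, are disjoint, and their union $U_j$ satisfies $\mu(U_j)\to\beta>0$;
- for each measurable $A$ there are unions $A_j$ of levels with $\mu((A\cap U_j)\triangle A_j)\to0$.

The local rank is the supremum of such $\beta$. An automorphism of finite rank $r$ has local rank at least $1/r$: keep the heaviest of its $r$ towers and pass to a subsequence.

**Theorem.** *Every mixing $\mathbb Z^d$-action of positive local rank is tensor simple and mixing of all orders. In particular, this holds for every mixing automorphism of finite rank.*

Sections 2 and 3 contain the whole proof. Section 4 adapts it to $\mathbb R^d$-actions.

### Previous results

Kalikow [Ka] proved that mixing rank-one transformations are threefold mixing. Ryzhikov proved tensor simplicity and mixing of all orders for mixing systems in the following classes:

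- automorphisms of rank one [R92] and of finite rank [R93];
- $\mathbb Z^d$-actions of local rank greater than $2^{-d}$ [R00];
- flows of positive local rank [R00].

His dissertation [R] collects this work, together with results on other subjects that we do not discuss. By its main theorem we mean Theorem 4.3.1, that mixing $\mathbb Z^d$-actions with the D-property are tensor simple and mixing of all orders, together with its applications to finite rank and to local rank above $2^{-d}$ (Theorems 4.1.1 and 4.2.1). The D-property includes positive local rank in its definition, so the Theorem contains all of these conclusions. It also contains Theorem 4.4.1 of [R], which treats positive local rank under an extra hypothesis intermediate between mixing and threefold mixing.

The shortest earlier account I know is [R26], which treats rank one and joinings of order three. The case of arbitrary positive local rank is discussed as unsolved in [R24].

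A recent preprint of OpenAI [O] proves that every mixing transformation is mixing of all orders. That conclusion does not by itself imply tensor simplicity, as Bernoulli shifts show, and it fails for $\mathbb Z^2$ [L]. Combined with [R, Theorem 4.4.1], it gives the case $d=1$ of the Theorem by a much longer route.

### What is new

The proof in [R] has five stages:

1. Derive the D-property from the transitions between towers.
2. Show that a nontrivial joining has finite fibres, and decompose its induced joinings.
3. Show that some induced joining gives positive mass to "light blocks".
4. Approximate that joining by off-diagonal measures to find a product component.
5. Pass to higher orders by a separate reduction.

Versions of stages 3 and 4 are also needed in the rank-one proof in [R26].

Here one probability, estimated in two ways, replaces these stages. Given a nontrivial joining of $(x,y,z)$, we take several copies $(y_i,z_i)$ over the same $x$. Once the $y_i$ are known, the level of $x$ in the tower determines the level of $z_1$ a little later, up to boundedly many choices. That level likewise determines the level of $z_2$, and so on, and finally the level of $x$ when it is back in the tower. But $x$ is independent of the $y_i$, and mixing forbids such a prediction.

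We never need to know where $x$ is between the two visits. This is why one small tower is enough. To my knowledge this chain argument is new, and so is the Theorem itself for $d\ge2$ and local rank at most $2^{-d}$.

The two preliminary lemmas express familiar ideas. Comparing shifts of a tower name goes back to Ornstein's work on rank one and is central in [Ka] and [Ki]. Lemma 2(a) is the Blum–Hanson computation [BH], in the form known in coding theory as the Johnson bound. Lemma 2(b) is the "lemma on small returns" of [R26]. Conditionally independent copies of a joining are used in [Ki] and [R, §3.3].

We use only textbook tools: disintegration, ergodic decomposition, the mean ergodic theorem, compactness of the space of joinings, and Ramsey's theorem for infinite graphs.

## 2. Words of a tower

Let $T$ be mixing and of positive local rank. We usually omit the index $j$. Limits and $o(1)$ refer to $j\to\infty$, possibly along a subsequence, and $|k|$ is the maximum norm. Put
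$$
h_l=\lfloor H_l/3\rfloor,\qquad F=\mathbb Z^d\cap\prod_{l=1}^d[0,h_l),\qquad v=h_1e_1,\qquad V=\bigsqcup_{a\in F}T^aB .
$$
Then $F+F$ and $F+F+v$ lie in $Q$, and
$$\mu(V)=|F|\mu(B)\to\alpha:=3^{-d}\beta>0.$$

For measurable $f:X\to[-1,1]$, let $\bar f$ be obtained by replacing $f$ on each level by its mean on that level, leaving $f$ unchanged off $U$. Then
$$
\|f-\bar f\|_1\to0. \tag{1}
$$
For indicators this follows from the definition of local rank. It extends to all $f$ because $f\mapsto\bar f$ is a linear contraction of $L^1$.

For $a\in F\cup(F+v)$, define the *word* $w^f_a\in[-1,1]^F$ by
$$
w^f_a(n)=\bar f(T^nx),\qquad x\in T^aB,\quad n\in F.
$$
It does not depend on the choice of $x$. We drop the superscript when $f$ is clear, and give $\mathbb R^F$ the inner product $\langle u,u'\rangle=|F|^{-1}\sum_{n\in F}u(n)u'(n)$.

**Lemma 1.** *Let $\int f\,d\mu=0$. Let $a,b\in F$ and $k\in\mathbb Z^d$ depend on $j$, with $|k|\to\infty$. Then*
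$$
|F|\;\mu(T^aB\cap T^{b-k}B)\;\langle w_a,w_b\rangle\to0 .
$$

*Proof.* Let $E=\bigsqcup_{n\in F}T^n(T^aB\cap T^{b-k}B)$ and $G=f\cdot(f\circ T^k)$. By the definition of the words and (1), the quantity in the lemma equals
$$
\int_E\bar f\cdot(\bar f\circ T^k)\,d\mu=\int_EG\,d\mu+o(1).
$$
Put $R=T^{e_1}$. Since $\mu(E\triangle RE)\le2/h_1\to0$, for each fixed $m$ we have
$$
\Big|\int_EG\,d\mu\Big|\le\Big\|\frac1m\sum_{p=1}^mG\circ R^p\Big\|_2+o(1).
$$
Write $f_{pq}=(f\circ R^p)(f\circ R^q)$. By mixing, the square of this norm satisfies
$$
\frac1{m^2}\sum_{p,q=1}^m\int f_{pq}\cdot(f_{pq}\circ T^k)\,d\mu\ \longrightarrow\ \frac1{m^2}\sum_{p,q=1}^m\Big(\int f_{pq}\,d\mu\Big)^2 .
$$
By mixing again, the right side tends to $0$ as $m\to\infty$. ∎

**Lemma 2.**

(a) *Let $\int f\,d\mu=0$ and $c>0$. There is a constant $K$, independent of $j$, such that for every $u\in[-1,1]^F$,*
$$
\#\{b\in F:\ |\langle u,w_b\rangle|\ge c\}\le K .
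$$

(b) *The numbers $\rho_j=|F|\sup_{k\ne0}\mu(B\cap T^kB)$ tend to $0$.*

*Proof.* (a) Lemma 1 with $k=b-a$ says that $\mu(V)\langle w_a,w_b\rangle\to0$ whenever $|a-b|\to\infty$. Hence there is an integer $r$, independent of $j$, such that $\langle w_a,w_b\rangle\le c^2/2$ for all $a,b\in F$ with $|a-b|>r$.

For $L=\{b\in F:\langle u,w_b\rangle\ge c\}$, the Cauchy–Schwarz inequality gives
$$
c^2|L|^2\le\Big\|\sum_{b\in L}w_b\Big\|^2\le(2r+1)^d|L|+\frac{c^2}2|L|^2 .
$$
Thus $|L|\le2(2r+1)^d/c^2$. The same bound applies to $-u$.

(b) Take $f$ with mean zero and values $\pm1$. Then $\langle w_0,w_0\rangle=\mu(V)^{-1}\int_V\bar f^{\,2}d\mu\to1$.

Suppose that $k_j\ne0$ and $\mu(B\cap T^{k_j}B)>0$. The levels are disjoint, so $k_j\notin Q-Q$, and hence $|k_j|\to\infty$. Lemma 1 with $a=b=0$ gives $|F|\mu(B\cap T^{k_j}B)\to0$. ∎

## 3. The chain argument

Countable products of mixing actions are mixing, hence ergodic. We also use the following consequence of the extremality of ergodic measures.

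> **(E)** If a marginal of an invariant measure is ergodic, then almost every ergodic component has that same marginal.

**Proposition.** *Let $T$ be mixing and of positive local rank, and let $S$ be a mixing $\mathbb Z^d$-action on a standard probability space $(Y,\lambda)$. Every pairwise independent joining $\nu$ of $T,S,T$ equals $\mu\otimes\lambda\otimes\mu$.*

*Proof.* By (E), we may assume that $\nu$ is ergodic. Suppose that it differs from the product measure on some measurable rectangle. Let $f,g,f'$ be the indicators of the three sides, each minus its mean. By pairwise independence,
$$
\gamma:=\int f(x)g(y)f'(z)\,d\nu\ne0 .
$$

**Step 1: many copies over the same point.** Choose $x$ with law $\mu$. Given $x$, choose pairs $(y_1,z_1),(y_2,z_2),\dots$ independently from the conditional law of $(y,z)$ given $x$ under $\nu$. This defines an invariant measure on $X\times(Y\times X)^{\mathbb N}$. The conditional laws of $y_i$ and of $z_i$ given $x$ are $\lambda$ and $\mu$, so:

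1. each $(x,y_i,z_i)$ has law $\nu$;
2. $x,z_1,z_2,\dots$ are independent;
3. $x,y_1,y_2,\dots$ are independent.

Each property specifies ergodic marginals. By (E), some ergodic component $\mathbb P$ has all three properties. We work with $\mathbb P$ from now on, and write $\mathbf y=(y_1,y_2,\dots)$.

The functions $\xi_i=g(y_i)f'(z_i)$ satisfy $|\xi_i|\le1$ and $\mathbb E[f(x)\xi_i]=\gamma$. By Bessel's inequality, no infinite family of them is pairwise orthogonal. By Ramsey's theorem, some infinite family contains no orthogonal pair. Keeping only these indices and renumbering, we may assume that
$$
\mathbb E[\xi_i\xi_{i+1}]\ne0\qquad\text{for all }i\ge1 .
$$
Nothing so far depends on $j$.

**Step 2: a closed chain.** Fix an integer $M>2/\alpha$. By inclusion–exclusion, for large $j$,
$$
\sum_{0\le p<q<M}\mu(T^{-pv}V\cap T^{-qv}V)\ \ge\ M\mu(V)-1\ \ge\ 1 .
$$
After passing to a subsequence of the towers, there is therefore a fixed integer $N$, with $0<N<M$, such that
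$$
\mu(V\cap T^{-Nv}V)\ge M^{-2}.
$$
Since $V$ and $T^vV$ are disjoint, $N\ge2$. Define
$$
(x_i,\ \varphi_i,\ g_i(\mathbf y))=
\begin{cases}
(x,\ f,\ 1),& i=0\text{ or }i=N,\\
(z_i,\ f',\ g(y_i)),&0<i<N,
\end{cases}
$$
and put $\eta_i=\varphi_i(x_i)g_i(\mathbf y)$. Thus $\eta_0,\dots,\eta_N$ is the sequence $f(x),\xi_1,\dots,\xi_{N-1},f(x)$. By Step 1 there is $c>0$, independent of $j$, with
$$
|\mathbb E[\eta_{i-1}\eta_i]|\ge2c\qquad(1\le i\le N). \tag{2}
$$

Consider the event
$$
D=\{T^{iv}x_i\in V\ \text{ for } i=0,\dots,N\}.
$$
By property 2,
$$
\mathbb P(D)=\mu(V)^{N-1}\,\mu(V\cap T^{-Nv}V)\ \ge\ \alpha^{N-1}M^{-2}-o(1). \tag{3}
$$
We will show that, on the contrary, $\mathbb P(D)\to0$.

**Step 3: each level predicts the next.** On $D$, define $a_i\in F$ by $T^{iv}x_i\in T^{a_i}B$.

Fix $1\le i\le N$. By the mean ergodic theorem and the invariance of $\mathbb P$, the average of $\eta_{i-1}\eta_i$ over the times $iv+F$ converges in $L^1(\mathbb P)$ to $\mathbb E[\eta_{i-1}\eta_i]$. By (1), so does
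$$
\frac1{|F|}\sum_{n\in F}\bar\varphi_{i-1}(T^{iv+n}x_{i-1})\;(g_{i-1}g_i)(S^{iv+n}\mathbf y)\;\bar\varphi_i(T^{iv+n}x_i), \tag{4}
$$
where $S$ acts on $\mathbf y$ coordinatewise.

On $D$ we have $T^{iv}x_{i-1}\in T^{a_{i-1}+v}B$. So on $D$, the average (4) equals $\langle u_i(a_{i-1},\mathbf y),w^{\varphi_i}_{a_i}\rangle$, where $u_i(a,\mathbf y)\in[-1,1]^F$ is the vector
$$
n\longmapsto w^{\varphi_{i-1}}_{a+v}(n)\,(g_{i-1}g_i)(S^{iv+n}\mathbf y).
$$
By (2), everywhere on $D$ except for a set of probability $o(1)$,
$$
a_i\in L_i(a_{i-1},\mathbf y),\qquad\text{where}\quad
L_i(a,\mathbf y)=\{b\in F:\ |\langle u_i(a,\mathbf y),w_b^{\varphi_i}\rangle|\ge c\}.
$$
Lemma 2(a), applied to $f$ and $f'$, bounds the sizes of all these lists by one constant $K$.

Compose the $N$ lists. This gives sets $L(a,\mathbf y)\subset F$, measurable in $\mathbf y$ and of size at most $K^N$, such that $a_N\in L(a_0,\mathbf y)$ on $D$ outside a set of probability $o(1)$.

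**Step 4: the contradiction.** Both ends of the chain are the point $x$, which is independent of $\mathbf y$ by property 3. Conditioning on $\mathbf y$ gives
$$
\mathbb P(D)\le o(1)+\mathbb E\sum_{a\in F}\ \sum_{b\in L(a,\mathbf y)}\mu(T^aB\cap T^{b-Nv}B).
$$
For $a,b\in F$ we have $a\ne b-Nv$, because the first coordinate of $b-Nv$ is negative. So each term is at most $\rho_j/|F|$, and
$$
\mathbb P(D)\le o(1)+K^N\rho_j . \tag{5}
$$
By Lemma 2(b) this tends to $0$, contradicting (3). ∎

**Proof of the Theorem.** We show by induction on $n\ge2$ that a pairwise independent joining of $n$ copies of $T$ is the product measure. The case $n=2$ is trivial. For $n\ge3$, any $n-1$ of the coordinates are independent by induction. Apply the Proposition with $x$ the first coordinate, $z$ the last, and $y$ the remaining $n-2$. This proves tensor simplicity.

Now let $k_1,\dots,k_n\in\mathbb Z^d$ vary so that all their pairwise differences tend to infinity. The laws of $(T^{k_1}x,\dots,T^{k_n}x)$ are self-joinings of $T$. The space of these self-joinings is compact and metrizable for convergence on measurable rectangles. By mixing, every limit point is pairwise independent, and hence equals $\mu^{\otimes n}$. Therefore
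$$
\mu(T^{-k_1}A_1\cap\dots\cap T^{-k_n}A_n)\to\mu(A_1)\cdots\mu(A_n)
$$
for all measurable $A_1,\dots,A_n$. ∎

## 4. Supplement: flows

The same argument recovers [R, Theorem 3.3.1]. For a measurable $\mathbb R^d$-action, positive local rank is defined as in Section 1, except that $Q_j$ is a box in a lattice $t_j\mathbb Z^d$, where $t_j\to0$ and the Euclidean side lengths of $Q_j$ tend to infinity [R, §3.3].

**Theorem for flows.** *Every mixing $\mathbb R^d$-action of positive local rank is tensor simple and mixing of all orders.*

*Proof.* Define $F$, $v$, $V$, the words and $\rho_j$ as before, within the lattice $t_j\mathbb Z^d$. Measurable flows are strongly continuous on $L^2$. We note three consequences.

- The mean ergodic theorem holds for averages over $F$. It suffices to check this on coboundaries $u-u\circ T^s$, where it follows by approximating $s$ by lattice points.
- Lemma 1 holds. In its proof take $R=T^{s_j}$, with lattice points $s_j\to e_1$. The functions $f_{pq}$ now depend on $j$, but converge in $L^2$.
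- Lemma 2(a) therefore holds with $K=O(t_j^{-d})$, since a ball of radius $r$ contains $O(t_j^{-d})$ lattice points.

Section 3 applies unchanged up to (5), which becomes $\mathbb P(D)\le o(1)+O(t_j^{-dN}\rho_j)$. It therefore suffices to find towers that satisfy (1) and
$$
\rho_j=o(t_j^{\,p})\qquad\text{for every }p>0. \tag{6}
$$
We obtain them by merging levels.

*Small returns for a thickened base.* Take $f$ with mean zero and values $\pm1$. Fix $\tau>0$ such that $\|f-f\circ T^s\|_1\le\alpha/4$ for $|s|\le\tau$. Put $I=F\cap[0,\tau)^d$ and $\hat B=\bigsqcup_{a\in I}T^aB$. For large $j$ and all $a,b\in I$,
$$
\langle w_a,w_b\rangle=\frac1{\mu(V)}\int_{T^aV}\bar f\cdot(\bar f\circ T^{b-a})\,d\mu\ge\frac12 .
$$
Let $\ell_j$ be the shortest Euclidean side length of $F$. We claim that
$$
\varepsilon_j:=\sup_{|k|\ge\ell_j}\frac{\mu(\hat B\cap T^{-k}\hat B)}{\mu(\hat B)}\to0 .
$$
Given $k=k_j$ with $|k|\ge\ell_j$, put $C=\hat B\cap T^{-k}\hat B$ and $\psi=|I|^{-1}\sum_{n\in F}1_{T^nC}$. Then $0\le\psi\le1$, and
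$$\|\psi-\psi\circ R\|_1\le|F\triangle(F+s_j)|\,\mu(B)\to0.$$
So the proof of Lemma 1 applies with $\psi$ in place of $1_E$, and gives
$$
o(1)=\int\psi\,\bar f\cdot(\bar f\circ T^k)\,d\mu\ \ge\ \frac{|F|\,\mu(C)}{2|I|}=\frac{\mu(V)}2\cdot\frac{\mu(C)}{\mu(\hat B)} .
$$
This proves the claim.

*Merging.* Choose positive integers $m_j$ such that $t'_j=m_jt_j$ tends to $0$ slowly enough that $\varepsilon_j=o((t'_j)^p)$ for every $p>0$. Merge the levels in cubes of $m_j^d$ levels, discarding incomplete cubes. This gives towers $U'$ over the lattice $t_j'\mathbb Z^d$, with $\mu(U')\to\beta$ and with bases $B'\subset\hat B$ for large $j$.

For any $f:X\to[-1,1]$, averaging $\bar f$ over the merged levels changes it in $L^1$ by at most
$$2^d\sup_{|s|\le t'_j}\|\bar f-\bar f\circ T^s\|_1.$$
This tends to $0$ by (1) and strong continuity, so the new towers satisfy (1).

If $k\in t'_j\mathbb Z^d\setminus\{0\}$ and $\mu(B'\cap T^kB')>0$, then $|k|\ge\ell_j$, because the new levels are disjoint. Hence the new return coefficient satisfies
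$$
\rho'_j\le\varepsilon_j\,\mu(\hat B)/\mu(B')=O\big(\varepsilon_j(t'_j)^{-d}\big).
$$
This gives (6) for the new towers. ∎
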